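\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\partial}

\title{Natural Boundaries in Deformation Quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct self-adjoint polynomial Hamiltonians in two degrees of freedom, with a single non-degenerate well, whose ground state energy has a non-resurgent expansion: its Borel transform has a natural boundary. We also show that no resurgent Heisenberg algebra containing the rational symbols is closed under the exponential, even for one degree of freedom.
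\end{abstract}

\maketitle

\section*{Introduction}

In $1969$, {\sc Bender} and {\sc Wu} found that the perturbation series for the ground state energy of the quartic oscillator diverges factorially~\cite{BW}. Through the work of {\sc \'Ecalle}, {\sc Voros} and {\sc Zinn-Justin}, this divergence became a source of information: the series should be {\em resurgent}, meaning that its Borel transform can be continued endlessly, and the singularities met on the way should determine the exponentially small effects~\cite{Ecalle,Voros,ZJ}.

For one degree of freedom this picture was developed by {\sc Delabaere}, {\sc Dillinger} and {\sc Pham}~\cite{DDP}, and {\sc Nikolaev} has given a proof of resurgence for the WKB solutions of Schr\"odinger equations with simple turning points~\cite{Nikolaev}. Resurgence is often expected to persist in several degrees of freedom when the data are algebraic; see~\cite{KS} for conjectures in this spirit.

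{\sc Garay}, {\sc de Goursac} and {\sc van Straten} proposed to explain such phenomena by an algebra of resurgent operators~\cite{GGS}. Their algebra $\cQ^A$ consists of the Borel transforms with algebraic singular locus; a corrected proof of its stability under the product is due to {\sc Li}, {\sc Sauzin} and {\sc Sun}~\cite{LSS}. Spectral theory needs more than products, and the problem was raised in~\cite{GGS} of enlarging $\cQ^A$ to a resurgent algebra which is closed under the exponential. In the commutative case, resurgence is known to survive exponentials and inverses~\cite{Sauzin,KamSau}.

We show that both hopes fail, even if resurgence is replaced by the weakest condition considered in~\cite{GGS}, the Iversen property.

Our main result concerns ground states. Let $q_j,p_j$ be creation and annihilation operators, with $[p_j,q_j]=t$, and put
\[ K=\bigl(1-i(q_2+p_2)q_1p_1\bigr)\bigl(1-i(q_1+p_1)q_2p_2\bigr),\]
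\[ H=K^*(\omega_1q_1p_1+\omega_2q_2p_2)K+t^2W,\qquad \omega_1,\omega_2>0 .\]
The classical Hamiltonian is a non-negative proper polynomial on $\R^4$ whose only zero is a non-degenerate minimum. {\em For almost every Hermitian polynomial $W$ of degree at most $8$, the Borel transform of the ground state series of $H$ converges, but cannot be continued out of a fixed simply connected domain $\Omega\neq\C$} (Theorem~\ref{T::main}). For another choice of $K$, the series is Borel summable in no direction (Theorem~\ref{T::bounded}).

Our second result settles the problem of~\cite{GGS}. {\em In any number of degrees of freedom, an algebra which contains the rational symbols and is closed under the exponential, or under inversion, contains non-resurgent elements} (Theorem~\ref{T::noalgebra}). It rests on an example in one degree of freedom for which we determine the natural boundary exactly: it is the Julia set of a quadratic polynomial (Theorem~\ref{T::cauliflower}).

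Natural boundaries for linear Cauchy problems with polynomial principal part were obtained by {\sc Hamada} from the modular function~\cite{Hamada}. We use no special function. Each order of a perturbation expansion has an entire Borel transform, and the boundary appears when the orders are summed. We see this for special non-Hermitian values of the parameters, and potential theory carries it over to almost all Hermitian ones. This step is a variant of the classical theory of {\sc Hartogs} series. A similar passage from one parameter value to almost all was used by {\sc P\'erez-Marco}, following {\sc Il'yashenko}, for the divergence of normal forms~\cite{PM}.

\section{Heisenberg algebras and the Fock module}

We keep the notation of~\cite{GGS}, with $q=(q_1,\dots,q_n)$ and $p=(p_1,\dots,p_n)$. The Heisenberg algebra $\cQ=\C[t,q,p]$ and its completion $\C[[t,q,p]]$ carry the normal product
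\[ f\star g=\sum_{\alpha}\frac{t^{|\alpha|}}{\alpha!}\,\d_p^\alpha f\;\d_q^\alpha g .\]
The Borel transform $\beta$ replaces $t^l$ by $\xi^l/l!$. It turns $\star$ into a product $*$, for which the convergent series form an algebra $\cQ^B=\C\{\xi,q,p\}$. The subalgebra $\cQ^A\subset\cQ^B$ contains all rational germs.

The completed algebra acts on the {\em Fock module} $\cF=\C[[t,q]]$: the monomial $t^lq^\alpha p^\gamma$ acts as $t^lq^\alpha(t\d_q)^\gamma$. Thus $f\cdot 1=f(t,q,0)$. We write $\pi:\cF\to\C[[t]]\subset\cF$ for the restriction to $q=0$.

\subsection*{Gevrey estimates.}
We use a simple version of the norms of {\sc Boutet de Monvel} and {\sc Kr\'ee}~\cite{BK}. For $\rho>0$, let $\cF_\rho\subset\cF$ be the Banach space defined by
\[ \Bigl\|\sum a_{\alpha l}\,q^\alpha t^l\Bigr\|=\sum|a_{\alpha l}|\,\frac{|\alpha|!}{(|\alpha|+l)!}\,\rho^{|\alpha|+2l}.\]

\begin{lemma}\label{L::norm}
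As operators on $\cF_\rho$, we have $\|q_j\|\le\rho$, $\|p_j\|\le\rho$, $\|\pi\|\le1$ and $\|t^k\|\le\rho^{2k}/k!$. For $u\in\C[[t]]$ we have $\|u\psi\|\le\|u\|\,\|\psi\|$. For $\psi\in\cF_\rho$, the series $\beta\psi$ converges for $|\xi|\le\rho^2/2$, $|q_j|\le\rho/2$, and is bounded there by $\|\psi\|$.
\end{lemma}
\begin{proof}
Put $m=|\alpha|$. The operators $q_j$, $p_j$ and $t^k$ multiply the norm of $q^\alpha t^l$ respectively by
\[ \rho\,\frac{m+1}{m+l+1},\qquad \rho\,\frac{\alpha_j}{m}\ \ (0\text{ if }m=0),\qquad \rho^{2k}\frac{(m+l)!}{(m+l+k)!}.\]
This gives the first two assertions. The last one follows from the inequality $1/l!\le2^{m+l}m!/(m+l)!$.
\end{proof}

The factor $1/k!$ is the important point. It implies that a parameter accompanied by an extra power of $t$ can be made arbitrarily large without shrinking the domain of the Borel transform.

\begin{proposition}\label{P::powers}
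Let $g\in\C\{q,p\}$ and $f=tg$. There are a polydisc $\Delta$ and a constant $C$ such that $|\beta(f^{\star k})|\le C^k/k!$ on $\Delta$. In particular, the Borel transforms of
\[ \exp_\star(xf)=\sum_k\frac{x^k}{k!}f^{\star k}\quad\text{and}\quad(1-xf)_\star^{-1}=\sum_kx^kf^{\star k}\]
are holomorphic for $(x,\xi,q,p)\in\C\times\Delta$.
\end{proposition}
\begin{proof}
Put $g_b(q,p)=g(q,p+b)$. Translations commute with $\star$, so $f^{\star k}(t,q,b)=t^kg_b^{\star k}\cdot1$. For $\rho$ small, the operators $g_b$ with $|b_j|\le\rho$ are uniformly bounded on $\cF_\rho$. Now apply Lemma~\ref{L::norm}.
\end{proof}

\section{Analytic continuation in families}

\subsection*{The Iversen property.}
The paths along which a germ can be continued form an open subset of the space of all paths issuing from its base point, for the uniform topology. The germ has the {\em Iversen property} if this subset is dense. This holds for algebro-resurgent germs. In one variable it holds for the endlessly continuable germs of~\cite{CNP}, for those continuable without a cut~\cite{Ecalle}, and for those which can be continued along all paths avoiding a countable set.

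\begin{lemma}\label{L::Iversen}
The Iversen property is preserved by linear combinations and by analytic continuation.
\end{lemma}
\begin{proof}
The intersection of two open dense sets is dense. Next, let $g$ be the continuation of $f$ along $\gamma_0$, and let $\gamma$ start at the end of $\gamma_0$. Choose a path close to $\gamma_0\gamma$ along which $f$ can be continued. Near the junction the continuation is $g$, so the second part of this path, slightly modified at its start, is a path close to $\gamma$ along which $g$ can be continued.
\end{proof}

\begin{definition}
A germ in $\C\{\xi\}$ is {\em confined} to a domain $\Omega\ni0$ if it cannot be continued along any path which leaves $\Omega$.
\end{definition}

\begin{lemma}\label{L::confined}
A germ confined to a simply connected domain $\Omega\ne\C$ does not have the Iversen property.
\end{lemma}
\begin{proof}
Take $c\notin\Omega$ and a loop based at $0$ which winds once around $c$. A nearby path inside $\Omega$ could be closed up inside $\Omega$, and would still wind around $c$. This is impossible.
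\end{proof}

\subsection*{Entire parameters.}
Let $U(x,\xi)$ be holomorphic on $\C^m\times\{|\xi|<r\}$. We say that $U$ can be continued {\em jointly} along a path $\gamma$ in the $\xi$-plane if it can be continued along $\gamma$ through functions holomorphic on products of $\C^m$ with discs.

We recall some facts of pluripotential theory~\cite{BT,Klimek}. Let $u_j$ be plurisubharmonic functions on $\C^m$, locally uniformly bounded above, and put $u=\limsup u_j$. The upper semicontinuous regularisation $u^*$ is plurisubharmonic or identically $-\infty$, and $\{u<u^*\}$ is pluripolar. If $u\le a$ for a constant $a$, then $\limsup_j\max_Eu_j\le a$ for every compact set $E$ (Hartogs' lemma). Countable unions of pluripolar sets are pluripolar, and a pluripolar set meets $\R^m$ in a set of Lebesgue measure zero.

\begin{proposition}\label{P::Hartogs}
There is a pluripolar set $Z\subset\C^m$ with the following property. If $x\notin Z$ and $U(x,\cdot)$ can be continued along $\gamma$, then $U$ can be continued jointly along $\gamma$.
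\end{proposition}
\begin{proof}
Let $\sum a_j(x)(\xi-c)^j$ be holomorphic on $\C^m\times\{|\xi-c|<r'\}$, and put $u_j=j^{-1}\log|a_j|$. By the Cauchy inequalities, the $u_j$ are locally uniformly bounded above and $u^*\le-\log r'$. Being bounded above on $\C^m$, the function $u^*$ is a constant $-\log R$, with $R\le\infty$. By Hartogs' lemma, the series converges locally uniformly on $\C^m\times\{|\xi-c|<R\}$. For $x$ outside the pluripolar set $\{u<u^*\}$, its radius of convergence is exactly $R$.

Joint continuation of $U$ produces only countably many such series with a rational centre $c$, since each is determined by a finite chain of rational discs. Let $Z$ be the union of their exceptional sets.

Let $x\notin Z$, and suppose that $U(x,\cdot)$ can be continued along $\gamma$, with all radii of convergence larger than $4\e$. Cut $\gamma$ into arcs of diameter less than $\e$. Assume that $U$ has been continued jointly up to the beginning of an arc, and expand it at a rational point $c$ very close to this beginning. At the parameter $x$ the radius of convergence exceeds $3\e$. Hence $R>3\e$, and the joint continuation extends over the arc.
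\end{proof}

\subsection*{Series with entire coefficients.}
Now let
\[ V(x,\xi)=\sum_{k\ge0}x^kP_k(\xi)\]
be holomorphic on $\C\times\{|\xi|<r\}$, and assume that all the $P_k$ are entire. Consider the open set of points near which $|P_k|^{1/k}$ tends uniformly to $0$. We call its component $\Omega$ containing the origin the {\em domain of $V$}.

\begin{proposition}\label{P::domain}
\begin{enumerate}[{\rm a)}]
\item The domain $\Omega$ is simply connected, $V$ is holomorphic on $\C\times\Omega$, and $V$ cannot be continued jointly along any path which leaves $\Omega$.
\item If the $P_k$ are polynomials of degrees $d_k\to\infty$, with leading coefficients $\ell_k$ such that $\liminf|\ell_k|^{1/d_k}>0$, then $\Omega$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
a) By the maximum principle, $\Omega$ contains the interior of each of its Jordan curves. The series converges locally uniformly on $\C\times\Omega$. In a joint continuation the coefficient of $x^k$ remains equal to $P_k$, so the Cauchy inequalities in $x$ show that the path stays in $\Omega$.

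b) A continuum $E\subset\Omega$ has logarithmic capacity at least $\frac14\operatorname{diam}E$, and a monic polynomial of degree $d$ has maximum modulus at least $(\operatorname{cap}E)^d$ on $E$~\cite{Ransford}. For large $k$ we get
\[ 1\ge\max_E|P_k|\ge|\ell_k|\,(\tfrac14\operatorname{diam}E)^{d_k}.\]
This bounds $\operatorname{diam}E$ independently of $E$.
\end{proof}

\section{The $*$-exponential}

We take $n=1$, put $w=1+q$, and consider the rational symbol
\[ f=\frac{t\,w}{1-w^2p}.\]

\subsection*{An integral formula.}

\begin{proposition}\label{P::Volterra}
We have $\beta(f^{\star k})(\xi,q,0)=P_k(w\xi)$, where $P_0=1$ and
\begin{equation}\label{eq-T}
P_{k+1}(\zeta)=\int_0^\zeta P_k\bigl(\lambda(1+\zeta-\lambda)\bigr)\,d\lambda .
\end{equation}
The polynomial $P_k$ has degree $d_k=2^k-1$, and its leading coefficient $\ell_k>0$ satisfies $\liminf\ell_k^{1/d_k}\ge1/4$.
\end{proposition}
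\begin{proof}
Put $z=tw$, so that $\beta(z^m)=\zeta^m/m!$ with $\zeta=w\xi$. Since $f=\sum_jtw^{2j+1}p^j$, its action on the Fock module is given by
\[ f\cdot z^m=\sum_{j=0}^m\frac{m!}{(m-j)!}\,z^{m+j+1}.\]
On the other hand, the binomial formula and Euler's beta integral give
\[ \frac1{m!}\int_0^\zeta\lambda^m\bigl(1+(\zeta-\lambda)\bigr)^md\lambda=\sum_{j=0}^m\frac{m!}{(m-j)!}\,\frac{\zeta^{m+j+1}}{(m+j+1)!}.\]
This proves \eqref{eq-T}. The term $j=m$ shows that $d_{k+1}=2d_k+1$ and
\[ \ell_{k+1}=\ell_k\,\frac{(d_k!)^2}{(2d_k+1)!}\ge\ell_k\,\frac{4^{-d_k}}{2d_k+1}.\]
Hence $\log\ell_k\ge-d_k\log4-O(k^2)$.
\end{proof}

\subsection*{The cauliflower.}
The argument of $P_k$ in \eqref{eq-T} is a quadratic polynomial in $\lambda$, with critical value
\[ \varphi(\zeta)=\tfrac14(1+\zeta)^2 .\]
The map $\varphi$ sends the unit disc $\D$ into itself, and is affinely conjugate to $z^2+\frac14$. Write $\varphi^j$ for its iterates and put
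\[ B=\bigcup_{j\ge0}(\varphi^{j})^{-1}(\D)\subset\{|\zeta|<6\}.\]
This is the basin of the parabolic fixed point $1$. It is classical that $B$ is connected, that its boundary is the Julia set of $\varphi$, known as the cauliflower, and that the complement of $\overline B$ is the basin of infinity~\cite{CG}.

\begin{theorem}\label{T::cauliflower}
Restricted to $q=p=0$, the Borel transforms of $\exp_\star(xf)$ and $(1-xf)_\star^{-1}$ extend holomorphically to $B$ for every $x\in\C$. For $x$ outside a polar set, both are confined to $B$.
\end{theorem}

We first bound the $P_k$ on the compact sets $B_j=\{|\varphi^j|\le1\}$.

\begin{lemma}\label{L::lemniscate}
For each $j$ there is a constant $C_j\ge1$ such that $|P_k|\le C_j^k$ on $B_j$.
\end{lemma}
\begin{proof}
Let $\zeta\in B_j$, and put $R(\lambda)=\varphi^j(\lambda(1+\zeta-\lambda))$ and $\Lambda=\{|R|\le1\}$. The set $\Lambda$ contains $0$ and $\zeta$, and its diameter is bounded independently of $\zeta$. By \eqref{eq-T}, it suffices to join $0$ to $\zeta$ inside $\Lambda$ by a path of length at most $C_j$.

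The critical values of $R$ are $\varphi^{j+1}(\zeta)$ and the $\varphi^i(0)$ with $i<j$. They all lie in $\overline\D$. So the complement of $\Lambda$, which is connected by the maximum principle, is an unramified covering of the complement of $\overline\D$. It is therefore a punctured disc, and $\d\Lambda$ is connected. The real algebraic curve $\d\Lambda$ meets every line in at most $2^{j+2}$ points, so by Crofton's formula its length is bounded in terms of $j$. Join $0$ and $\zeta$ to $\d\Lambda$ by segments inside $\Lambda$, and connect their ends along $\d\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T::cauliflower}]
By Proposition~\ref{P::powers}, the series $\sum x^kP_k$ and $\sum x^kP_k/k!$ have domains $\Omega\subset\Omega'$. By Propositions~\ref{P::Hartogs} and~\ref{P::domain}, it is enough to show that $B\subset\Omega$ and $\Omega'\subset B$.

The subharmonic functions $k^{-1}\log|P_k|$ are locally uniformly bounded above on $B$ by the lemma. They tend uniformly to $-\infty$ near $0$. As $B$ is connected, they tend to $-\infty$ locally uniformly on $B$. So $B\subset\Omega$.

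Suppose that $\Omega'\ne B$. Then $\Omega'$ contains a point of the Julia set, hence a closed disc $E$ disjoint from $\overline B$. Since $\log^+|\varphi(\zeta)|-2\log^+|\zeta|$ is bounded, the functions $G_j=2^{-j}\log^+|\varphi^j|$ converge uniformly on $\C$. Their limit $G$ is positive and harmonic outside $\overline B$, and $G=\log|\zeta|-\log4+o(1)$ at infinity. Put
\[ v_k=d_k^{-1}\log|P_k|-G .\]
This function is subharmonic outside $\overline B$, including at infinity.

The lemma and the maximum principle outside $B_j$ give
\[ d_k^{-1}\log|P_k|\le G_j+kd_k^{-1}\log C_j\quad\text{on }\C,\]
for every $j$. Hence $v_k\le o(1)$ uniformly. On $E$ we have $|P_k|\le k!$ for large $k$, so $v_k\le-\min_EG+o(1)$ there. The two-constants theorem now gives $\limsup v_k(\infty)<0$. But $v_k(\infty)=d_k^{-1}\log\ell_k+\log4$, and this contradicts Proposition~\ref{P::Volterra}.
\end{proof}

\subsection*{No resurgent algebra is closed under the exponential.}
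Theorem~\ref{T::cauliflower} concerns the hyperplane $p=0$, which a definition of resurgence in several variables might be allowed to ignore. A product with the Euler series removes this possibility.

\begin{theorem}\label{T::noalgebra}
Let $n\ge1$, and let $\cA\subset\cQ^B$ be a subalgebra containing the rational germs. Suppose that $\cA$ contains $\exp_*(g)$ for every rational germ $g$ divisible by $\xi$, or that it contains the $*$-inverse of $1-g$ for every such $g$. Then some element of $\cA$ does not have the Iversen property.
\end{theorem}
\begin{proof}
We may take $n=1$, since dummy variables do not affect the Iversen property. Choose $x$ outside the polar set of Theorem~\ref{T::cauliflower}. Let $F$ be the Borel transform of $\exp_\star(xf)$ in the first case, and of $(1-xf)_\star^{-1}$ in the second. Then $F(\xi,q,0)=U(w\xi)$, where $U$ is confined to $B$.

For small $b\ne0$, the germ $F_b=F(\xi,q,p-b)$ belongs to $\cA$. So does
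\[ S=F_b*\frac1{b-p}*\frac1{1-q}.\]
For any symbol $h$ we have
\[ h\star\frac1{b-p}=\frac h{b-p},\qquad h\star\frac1{1-q}=\sum_k\frac{t^k\,\d_p^kh}{(1-q)^{k+1}},\]
\[ \beta(t^kh)(\xi)=\d_\xi\int_0^\xi\frac{\eta^k}{k!}\,(\beta h)(\xi-\eta)\,d\eta .\]
With $\sigma=(1-q)(b-p)$, Taylor's formula therefore gives
\[ S=\d_\xi\int_0^\xi F_b\Bigl(\xi-\eta,\,q,\,p+\frac\eta{1-q}\Bigr)\frac{d\eta}{\sigma-\eta}.\]
If $b$ is small and $(q,p)$ is close to $0$, the factor $F_b$ in the integrand is holomorphic for $|\xi|,|\eta|<3|b|$. We can thus continue $S$ along a small loop around $\xi=\sigma$. By the residue theorem, the new germ differs from $S$ by
\[ \pm2\pi i\,\d_\xi F(\xi-\sigma,q,0)=\pm2\pi i\,w\,U'\bigl(w(\xi-\sigma)\bigr).\]
If $S$ had the Iversen property, so would this difference, by Lemma~\ref{L::Iversen}. Now $w(\xi-\sigma)$ is a submersion near the segment $0\le\xi\le10$, $q=p=0$. A continuation along a path close to this segment would therefore continue $U'$ out of $B$, which is impossible.
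\end{proof}

\section{Ground states}

From now on $n\ge2$, all operators are built from polynomials, and we omit the sign $\star$. We read $q_j,p_j$ as creation and annihilation operators, and $t>0$ as Planck's constant. The Bargmann scalar product on $\C[q]$ makes the monomials orthogonal, with $\langle q^\alpha,q^\alpha\rangle=\alpha!\,t^{|\alpha|}$. The adjoint is given by
\[ (c\,t^lq^\alpha p^\gamma)^*=\bar c\,t^lq^\gamma p^\alpha,\]
and the real phase space is $\{p=\bar q\}$. Let $\cW_d\subset\cQ$ be the space of polynomials of degree at most $d$. Its Hermitian elements are a real form of it, so they meet any pluripolar subset of $\cW_d$ in a set of measure zero.

Fix frequencies $\omega_j>0$ and two elements $A_1,A_2\in\cW_3$ with $A_j\cdot1=0$. We put
\[ N=\sum_{j=1}^n\omega_jq_jp_j,\qquad K=(1-A_1)(1-A_2),\]
\begin{equation}\label{eq-H}
H_W=K^*NK+t^2W,\qquad W\in\cW_d,\quad d\ge8 .
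\end{equation}
Every monomial of $A_j$ contains some $p_i$, so that
\[ K\cdot1=1,\qquad \pi K^*=\pi,\qquad \pi N=0 .\]

\subsection*{The Rayleigh-Schr\"odinger series.}
Gevrey estimates for such series are known, see~\cite{Garay} for one degree of freedom. We need a radius which does not depend on $W$.

\begin{proposition}\label{P::RS}
For each $W\in\cW_d$ there is a unique pair $(E_W,\psi)$ in $\C[[t]]\times\cF$ with $H_W\psi=E_W\psi$ and $\pi\psi=1$. It satisfies
\begin{equation}\label{eq-E}
E_W=t^2\,\pi W\psi .
\end{equation}
There is an $r>0$ such that $\beta E_W(\xi)$ is holomorphic on $\cW_d\times\{|\xi|<r\}$.
\end{proposition}
\begin{proof}
Applying $\pi$ to the eigenvalue equation gives \eqref{eq-E}. Write $N=tD$, with $D=\sum\omega_jq_j\d_{q_j}$. The equation becomes
\[ K^*DK\psi=t\bigl((\pi W\psi)\psi-W\psi\bigr),\]
and the right-hand side lies in $\ker\pi$.

If $q$ has weight $1$ and $t$ has weight $2$, then $A_j$ and $A_j^*$ raise the order of a series. For small $\rho$ they also have norm less than $1$ on $\cF_\rho$. So $K$ and $K^*$ are invertible on $\cF$ and on $\cF_\rho$. Let $D^{-1}$ be the inverse of $D$ on $\ker\pi$, extended by $0$ on $\C[[t]]$. The operator
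\[ L=(1-\pi)K^{-1}D^{-1}(K^*)^{-1}\]
is bounded on $\cF_\rho$, and our problem is equivalent to
\[ \psi=1+tL\bigl((\pi W\psi)\psi-W\psi\bigr).\]
This is a $t$-adic contraction. Its unique solution is $\psi=\sum t^k\psi_k$, where
\[ \psi_0=1,\qquad\psi_{k+1}=L\Bigl(\sum_{i+j=k}(\pi W\psi_i)\psi_j-W\psi_k\Bigr).\]
Each $\psi_k\in\cF_\rho$ depends polynomially on $W$. With $M=\|L\|\,\|W\|$ we have $\|\psi_{k+1}\|\le2M\sum_{i+j=k}\|\psi_i\|\,\|\psi_j\|$. Comparison with the Catalan numbers gives $\|\psi_k\|\le(8M)^k$. By Lemma~\ref{L::norm},
\[ \|t^k\psi_k\|\le(8M\rho^2)^k/k! .\]
Thus $\psi$ and $E_W$ are entire functions of $W$ with values in $\cF_\rho$, and we can take $r=\rho^2/2$.
\end{proof}

\subsection*{Reduction to a resolvent.}
We now put
\begin{equation}\label{eq-V}
P_k=\beta\bigl(t^{2k+3}\,\pi\,p_1K^{-k-1}q_1\bigr),\qquad V=\sum_kx^kP_k ,
\end{equation}
where $q_1$ is regarded as an element of $\cF$.

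\begin{proposition}\label{P::reduction}
The function $V$ is holomorphic on $\C\times\{|\xi|<r\}$. If the $P_k$ are entire, then for almost every Hermitian $W\in\cW_d$ the germ $\beta E_W$ is confined to the domain of $V$.
\end{proposition}
\begin{proof}
Consider the non-Hermitian elements
\[ W=-xK^*N+yK^*q_1+zp_1\in\cW_8,\qquad(x,y,z)\in\C^3 .\]
By \eqref{eq-E}, we have $E_W=t^2z\,\pi p_1\psi$. For $z=0$ the eigenvalue vanishes, and after cancelling $K^*$ the equation reads
\[ N(K-xt^2)\psi=-t^2yq_1\psi .\]
At $y=0$ its solution is $\psi=1$. Differentiating at $y=0$, we find
\[ (K-xt^2)\,\d_y\psi=-\omega_1^{-1}t\,q_1+c,\qquad c\in\C[[t]].\]
As $p_1(K-xt^2)^{-1}c=0$, it follows that
\[ \d_y\d_z\,\beta E_W\big|_{y=z=0}=-\omega_1^{-1}\beta\bigl(t^3\pi\,p_1(K-xt^2)^{-1}q_1\bigr)=-\omega_1^{-1}V .\]
This proves the first assertion. It also shows that a joint continuation of $\beta E_W$, with parameter space $\cW_d$, induces one of $V$. We conclude by Propositions~\ref{P::Hartogs} and~\ref{P::domain}.
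\end{proof}

\subsection*{A single well.}
We choose the anti-Hermitian operators
\begin{equation}\label{eq-A}
A_1=i(q_2+p_2)\,q_1p_1,\qquad A_2=i(q_1+p_1)\,q_2p_2 .
\end{equation}
On the real phase space, the principal symbol of $H_W$ is then
\[ \bigl(1+(q_2+\bar q_2)^2|q_1|^4\bigr)\bigl(1+(q_1+\bar q_1)^2|q_2|^4\bigr)\sum_j\omega_j|q_j|^2 .\]
It is bounded below by its quadratic part. Here is our main result.

\begin{theorem}\label{T::main}
Let $n\ge2$, $\omega_j>0$ and $d\ge8$, and define $H_W$ by \eqref{eq-H} and \eqref{eq-A}. There is a simply connected domain $\Omega\neq\C$ such that, for almost every Hermitian $W\in\cW_d$, the Borel transform of the ground state series $E_W$ is confined to $\Omega$. In particular it does not have the Iversen property, and $E_W$ is not resurgent.
\end{theorem}
\begin{proof}
By Propositions~\ref{P::reduction} and~\ref{P::domain} and Lemma~\ref{L::confined}, it suffices to prove that
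\begin{enumerate}[{\rm A)}]
\item each $P_k$ is entire,
\item the sum $V$ is not entire on $\C^2$.
\end{enumerate}

We have $K^{-1}=\sum_{a,b\ge0}A_2^bA_1^a$ and
\[ A_1\,q_1^mq_2^l=i\,m\,\bigl(t\,q_1^mq_2^{l+1}+t^2\,l\,q_1^mq_2^{l-1}\bigr),\]
with the symmetric formula for $A_2$. So $\pi p_1K^{-k-1}q_1$ is a sum over walks on the monomials, from $q_1$ to $q_1$, divided into $2k+2$ consecutive blocks which may be empty. In an odd block the exponent of $q_1$ is frozen, and each step raises or lowers the exponent of $q_2$ by one. In an even block the roles are exchanged.

Define the weight of a step to be the frozen exponent, multiplied for a lowering step by the exponent that is being lowered. The weight of a walk is the product of the weights of its steps. A walk has as many raising as lowering steps. Let $c_{kj}\ge0$ be the total weight of the walks with $j$ steps of each kind. Then
\begin{equation}\label{eq-P}
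P_k(\xi)=\sum_{j\ge0}(-1)^jc_{kj}\,\frac{\xi^{3j+2k+4}}{(3j+2k+4)!}.
\end{equation}

A) Fix $k$, and put $J=2j$. Let $a_1,\dots,a_{2k+2}$ be the lengths of the blocks, so that $\sum a_\nu=J$. In block $\nu$ the frozen exponent is at most $m_\nu=1+a_1+\dots+a_{\nu-1}$. We claim that
\[ \theta_J=\max_{a}\ \prod_\nu(m_\nu/J)^{a_\nu/J}\]
tends to $0$ as $J\to\infty$. Indeed, any sequence of maximisers has a subsequence along which all the $a_\nu/J$ converge. For the first index $\nu$ with a positive limit we have $m_\nu/J\to0$, so the corresponding factor tends to $0$. The other factors are at most $2$.

There are at most $(J+1)^{2k+2}2^J$ walks, and no exponent exceeds $J+1$. Therefore
\[ c_{kj}\le(J+1)^{2k+2}\,2^J\,(J+1)^j\,(J\theta_J)^{2j}.\]
Since $(3j)!\ge(3j/e)^{3j}$, we get $(c_{kj}/(3j)!)^{1/j}\to0$. So $P_k$ is entire.

B) Let $s\ge1$ and $j=2^s-1$. From $\sum_{\nu<s}\nu2^\nu=(s-2)2^s+2\ge(s-2)j$ we obtain
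\begin{equation}\label{eq-doubling}
\prod_{\nu=0}^{s-1}(2^\nu)^{2^\nu}\ge(j/4)^j .
\end{equation}
Consider the following walk. For $\nu=1,\dots,s$, make $2^{\nu-1}$ raising steps in block $\nu$. The frozen exponent in this block is at least $2^{\nu-2}$, so by \eqref{eq-doubling} these $j$ steps have weight at least $(j/8)^j$. They end at a monomial $q_1^mq_2^l$ with $m+l=j+1$. Then retrace the steps, using the rest of block $s$ and the blocks $s+1,\dots,2s-1$, and leave block $2s$ empty. The way back meets the same frozen exponents, and has the additional weight $m!\,l!\ge(j+1)!/2^{j+1}$. As all weights are non-negative,
\[ c_{s-1,j}\ge(j/8)^{2j}\,\frac{(j+1)!}{2^{j+1}} .\]
Now $s=O(\log j)$. By \eqref{eq-P} and Stirling's formula, the coefficient of $x^{s-1}\xi^{3j+2s+2}$ in $V$ has modulus at least $\delta^j$, with $\delta>0$ independent of $s$. Hence $V$ is not entire.
\end{proof}

The series $E_W$ is the expansion of an actual eigenvalue.

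\begin{proposition}\label{P::spectrum}
Let $A_1,A_2$ be given by \eqref{eq-A}, and let $W\in\cW_8$ be Hermitian and sufficiently close to $N^4$. For small $t>0$, the operator $H_W$ is bounded below on $\C[q]$. The bottom of the spectrum of its Friedrichs extension is a simple eigenvalue, with asymptotic expansion $E_W$ as $t\to0$.
\end{proposition}
\begin{proof}
In this proof, norms refer to the Bargmann scalar product. A monomial of degree at most $8$ is a weighted shift, whose quadratic form is bounded by a multiple of that of $1+N^4$, uniformly for $t\le1$. So $W\ge-C$ when $W$ is close to $N^4$, and $H_W\ge-Ct^2$.

As $A_j$ is anti-Hermitian and kills $1$, the operator $K$ preserves $1^\perp$ and satisfies $\|K\phi\|\ge\|\phi\|$. With $\omega=\min\omega_j$ we get
\[ \langle\phi,H_W\phi\rangle\ge(\omega t-Ct^2)\|\phi\|^2\qquad\text{for }\phi\perp1 .\]
By the min-max principle, for small $t$ the spectrum below $\omega t/2$ consists of at most one simple eigenvalue.

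The operators $A_j=-A_j^*$ map $\C[t,q]$ into $t\,\C[t,q]$. Hence the coefficient of each power of $t$ in $\psi$ is a polynomial in $q$. Truncating $\psi$ and $E_W$ at order $m$ gives $\phi$ and $E^{(m)}=O(t^2)$ with $\|\phi\|\ge1$ and $\|(H_W-E^{(m)})\phi\|=O(t^m)$. So the eigenvalue exists and equals $E^{(m)}+O(t^m)$.
\end{proof}

The dependence of the symbol on $t$ can be removed at the cost of one more degree of freedom.

\begin{corollary}
There is a real polynomial on $\R^6$, independent of $t$, with a non-degenerate local minimum at which the ground state series of its Weyl quantisation is not resurgent.
\end{corollary}
\begin{proof}
Take $n=2$ and $W$ as in Theorem~\ref{T::main}. Let $\sum t^kh_k$ be the Weyl symbol of $H_W$; the $h_k$ are real polynomials on $\R^4$. Put $I=|q_3|^2$ and
\[ h=cI+\sum_k\frac{(2I)^k}{k!}\,h_k,\qquad c>-2h_1(0).\]
The quadratic part of $h$ is positive definite. On series independent of $q_3$, the Weyl quantisation of $I^k$ acts as the scalar $k!\,(t/2)^k$, so that of $h$ acts as $H_W+ct/2$. Its ground state series is therefore $E_W+ct/2$.
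\end{proof}

\subsection*{A series which is summable in no direction.}
If the principal symbol is allowed to have other zeros besides the non-degenerate minimum at the origin, the boundary can surround the origin of the Borel plane.

\begin{theorem}\label{T::bounded}
Define $H_W$ by \eqref{eq-H}, with $A_1=(1+q_2)^2p_1$ and $A_2=(1+q_1)^2p_2$. For almost every Hermitian $W\in\cW_d$, the germ $\beta E_W$ is confined to a fixed bounded domain. In particular, $E_W$ is Borel summable in no direction.
\end{theorem}
\begin{proof}
Put $w_j=1+q_j$. In \eqref{eq-V} we may replace $q_1$ by $w_1$. We have
\[ A_1^a\,w_1^mw_2^l=t^a\frac{m!}{(m-a)!}\,w_1^{m-a}w_2^{l+2a}\quad\text{for }a\le m,\]
and zero for $a>m$, with the symmetric formula for $A_2$. Expand $K^{-k-1}$ into $s=2k+2$ blocks as before. Each block at most doubles the degree in $w$, so block $\nu$ has length at most $2^{\nu-1}$. All these bounds are attained simultaneously, along $w_1,w_2^2,w_1^4,\dots,w_1^{2^s}$. With $j=2^s-1$, it follows that $P_k$ is a polynomial of degree $d_k=j+2k+4$, with leading coefficient
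\[ \ell_k=\frac{2^s}{d_k!}\prod_{\nu=0}^{s-1}(2^\nu)!\ \ge\ \frac1{d_k!}\Bigl(\frac j{4e}\Bigr)^j \]
by \eqref{eq-doubling}. Hence $\liminf\ell_k^{1/d_k}>0$, and Propositions~\ref{P::domain} and~\ref{P::reduction} apply.
\end{proof}

\section{Outlook.}

All our examples have the same origin. One additional order of perturbation can double the number of quanta, so that about $\log j$ orders already produce factorial growth at order $t^j$. No single order sees this growth, and the maximum principle then prevents the singularities of the sum from being isolated.

Theorem~\ref{T::noalgebra} rules out any resurgent enlargement of $\cQ^A$ which is closed under the exponential. Theorem~\ref{T::main} shows that, from two degrees of freedom on, restricting to polynomial operators does not restore resurgence, even for a self-adjoint operator with a single well. A general theorem on exact quantisation will need further hypotheses on the complex energy surface.

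Our results have two limitations. They hold for almost every lower order term $W$, but the principal symbol is special: its complex zero set is reducible, and the walks of Theorem~\ref{T::main} pass from one component to another. Moreover, $H_W$ is not of Schr\"odinger type. The method leaves open whether the ground state series is resurgent for a generic principal symbol, or for the Laplacian with a real polynomial potential on $\R^2$.

\begin{thebibliography}{99}

\bibitem{BT}
E.~Bedford and B.A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BW}
C.M.~Bender and T.T.~Wu, \emph{Anharmonic oscillator}, Phys. Rev. \textbf{184} (1969), 1231--1260.

\bibitem{BK}
L.~Boutet~de Monvel and P.~Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967), no.~1, 295--323.

\bibitem{CNP}
B.~Candelpergher, J.C.~Nosmas, and F.~Pham, \emph{Approche de la r\'esurgence}, Hermann, 1993.

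\bibitem{CG}
L.~Carleson and T.W.~Gamelin, \emph{Complex dynamics}, Springer, 1993.

\bibitem{DDP}
E.~Delabaere, H.~Dillinger, and F.~Pham, \emph{Exact semiclassical expansions for one-dimensional quantum oscillators}, J. Math. Phys. \textbf{38} (1997), 6126--6184.

\bibitem{Ecalle}
J.~\'Ecalle, \emph{Les fonctions r\'esurgentes, vol. 1--3}, Publ. Math. Orsay, 1981--1985.

\bibitem{Garay}
M.D.~Garay, \emph{Perturbative expansions in quantum mechanics}, Ann. Inst. Fourier \textbf{59} (2009), no.~5, 2061--2101.

\bibitem{GGS}
M.~Garay, A.~de~Goursac, and D.~van Straten, \emph{Resurgent deformation quantisation}, arXiv:1309.0437.

\bibitem{Hamada}
Y.~Hamada, \emph{Une remarque sur le probl\`eme de Cauchy pour l'op\'erateur diff\'erentiel de partie principale \`a coefficients polynomiaux}, Tohoku Math. J. \textbf{52} (2000), 79--94.

\bibitem{KamSau}
S.~Kamimoto and D.~Sauzin, \emph{Iterated convolutions and endless Riemann surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20} (2020), 177--215.

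\bibitem{Klimek}
M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Holomorphic Floer theory I: exponential integrals in finite and infinite dimensions}, arXiv:2402.07343.

\bibitem{LSS}
Y.~Li, D.~Sauzin, and S.~Sun, \emph{On the Moyal star product of resurgent series}, arXiv:2012.15224.

\bibitem{Nikolaev}
N.~Nikolaev, \emph{Geometry and resurgence of WKB solutions of Schr\"odinger equations}, arXiv:2410.17224.

\bibitem{PM}
R.~P\'erez-Marco, \emph{Convergence or generic divergence of the Birkhoff normal form}, Ann. of Math. \textbf{157} (2003), 557--574.

\bibitem{Ransford}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Sauzin}
D.~Sauzin, \emph{Nonlinear analysis with resurgent functions}, arXiv:1212.4477.

\bibitem{Voros}
A.~Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e, Phys. Th\'eor. \textbf{39} (1983), 211--338.

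\bibitem{ZJ}
J.~Zinn-Justin, \emph{Multi-instanton contributions in quantum mechanics, 2}, Nucl. Phys. B \textbf{218} (1983), 333--348.

\end{thebibliography}

\end{document}
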